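\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\srht}{$\mathsf{SRHT}$}
\newcommand{\tsrht}{$\mathsf{TensorSRHT}$}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Var}{Var}

\title{Sketching Polynomial Kernels Without a Ridge:\\ The Optimal Width of Repeated Squaring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
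A sketch of the degree-$p$ polynomial kernel matrix $K$ of $n$ points in $\R^d$ is a matrix $Z$ with $(1-\epsilon)K\preceq Z^\top Z\preceq(1+\epsilon)K$. Song, Woodruff, Yu and Zhang compute one by an oblivious linear map in time $\wt O(nd+\epsilon^{-2}n^2p^2)$, with no ridge term and no dependence on the condition number of $K$. We obtain the same guarantee in time $\wt O(nd+\epsilon^{-2}n(n+pr+p^2))$, where $r\le\min(n,d)$ bounds the rank of the data. If each sketched point may also be rescaled, then $p$ can be replaced by $\min(p,n)$, which gives time $\wt O(nd+\epsilon^{-2}n^2\min(p,n))$ for every degree. We also prove lower bounds. For large $d$, the least dimension to which unit vectors can be obliviously projected so that $K$ remains recoverable, by any method, is $\wt\Theta(\epsilon^{-2}\bar p(r+\bar p))$, where $\bar p=\min(p,n)$. The width of our sketch is therefore optimal up to logarithms for data of full rank.
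\end{abstract}

\section{Introduction}

Kernel methods work with an $n\times n$ matrix of pairwise similarities, and forming it naively takes $O(n^2d)$ time. An oblivious sketch avoids this by sending every point, separately, through one random feature map. We study the polynomial kernel $K_{i,k}=\langle x_i,x_k\rangle^p$, from which other dot-product kernels are built.

The first subspace embedding for this kernel had size exponential in $p$ \cite{anw14}. Ahle et al.\ \cite{akk20} made the dependence polynomial with a binary tree of independent sketches. Song, Woodruff, Yu and Zhang \cite{swyz21} used a single sketch on each level of the tree, so that the tree can be evaluated by repeated squaring. Their \emph{width}, meaning the dimension of the intermediate vectors, is $\wt O(\epsilon^{-2}np^2)$, and their running time is $\wt O(nd+\epsilon^{-2}n^2p^2)$.

Their guarantee is purely multiplicative. This is much stronger than approximating $K+\lambda I$ with $\lambda=1/\poly(n)$. Already for $p+1$ equally spaced points on a half circle, the eigenvalues of $K$ are proportional to the numbers $\binom pk$, and the condition number is $2^{\Omega(p)}$. So a factor $\poly(\log(1/\lambda))$ becomes $\poly(p)$ once all eigenvalues have to be preserved. This leads to the following question.
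\begin{center}
{\it What does the degree cost when the whole spectrum of $K$ must be preserved?}
\end{center}

Our results are as follows. Throughout, $r\le\min(n,d)$ is a known bound on the rank of the data, $\bar p=\min(p,n)$, and $\wt O$ hides $\poly(\log(ndp/(\epsilon\delta)))$ factors, where $\delta$ is the failure probability.
\begin{itemize}
\item The algorithm of \cite{swyz21} needs width only $\wt O(\epsilon^{-2}(n+pr+p^2))$ (Theorem~\ref{thm:main}(a)). When $p(r+p)\le n$, the running time is $\wt O(nd+\epsilon^{-2}n^2)$, nearly linear in the size of the input and output.
\item Normalizing the vectors on the lower levels replaces $p$ by $\bar p$ (Theorem~\ref{thm:main}(b)). The resulting feature map is oblivious, though not linear, and takes time $\wt O(nd+\epsilon^{-2}n^2\bar p)$. Beyond $p=n$, the degree costs only logarithmic factors.
\item For large $d$, any algorithm that sees unit-norm data $X$ only through an oblivious projection $TX$ needs $T$ to have $\Omega(\epsilon^{-2}\bar p(r+\bar p))$ rows (Theorem~\ref{thm:lower}). Corollary~\ref{cor:all} matches this. Keeping the input uncompressed does not help, because a similar bound holds for the first squaring (Theorem~\ref{thm:lower2}).
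\end{itemize}

\subsection{Related Work}

\paragraph{Sketching and sampling for kernels}
TensorSketch is due to Pham and Pagh \cite{pp13}. Woodruff and Zandieh \cite{wz20,wz22} give data-dependent sampling algorithms that approximate $K+\lambda I$ for $\lambda>0$. In \cite{wz22} they discuss sharing one sketch among all $p$ factors. They use partially correlated sketches instead, because the known analysis of a shared sketch needs $\epsilon^{-2}np^2$ rows.

\paragraph{Tensor-structured embeddings}
Recent work analyzes Khatri--Rao embeddings of fixed order \cite{bm26} and tensor train sketches \cite{cdf26,cemt26}. These sketches process each of the $p$ factors separately.

\paragraph{Tools}
Bounding the rows of a randomized Hadamard matrix and then sampling them follows \cite{ac06,t11}. Bounding a matrix chaos by its flattenings goes back to Haagerup and Pisier \cite{hp93}. Our variance bound is derived from a theorem of Lieb and Solovej \cite{ls16}. Reducing a sketching lower bound to a Gaussian testing problem is a standard method, see for example \cite{lnw14}.

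\paragraph{Roadmap}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:overview} outlines the proofs. Section~\ref{sec:alg} gives the algorithm and the deterministic part of its analysis. Section~\ref{sec:analysis} proves the main theorem. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:app} treats other kernels.

\section{Preliminaries}\label{sec:prelim}

We count exact real arithmetic operations. We write $\|\cdot\|$ for the Euclidean, $L^2$ or operator norm, $A^+$ for the pseudoinverse, $A^{+/2}$ for its square root, and $D_f$ for the diagonal matrix with diagonal $f$. Powers of vectors are entrywise. The letter $C$ denotes absolute constants. The notation $A\approx_\epsilon B$ means $(1-\epsilon)B\preceq A\preceq(1+\epsilon)B$. A hypothesis $m=\wt\Omega(\cdot)$ includes a sufficiently large polylogarithmic factor.

The Kronecker product is $A\times B$, and $X^{\otimes p}$ is the matrix with columns $x_i^{\otimes p}$. The entrywise product is $A\circ B$, and $A^{\circ 0}=\one\one^\top$. Thus $K=(X^{\otimes p})^\top X^{\otimes p}=(X^\top X)^{\circ p}$. By the Schur product theorem, $A\preceq A'$ and $B\succeq0$ imply $A\circ B\preceq A'\circ B$.

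\subsection{Sketching Matrices}

\begin{definition}[{\srht} and {\tsrht} \cite{ac06,akk20}]
Let $H$ be the $\pm1$ Walsh--Hadamard matrix, and let $\sigma,\sigma'$ be independent uniform sign vectors. The \emph{candidates} of an {\srht} are the rows of $HD_\sigma$. The candidates of a {\tsrht} are the rows of $HD_\sigma\times HD_{\sigma'}$. The sketch consists of $m$ candidates drawn uniformly with replacement and divided by $\sqrt m$.
\end{definition}

Inputs are padded with zeros to a length that is a power of $2$. Let $N$ denote the input dimension, which is also the number of candidates. The average of $hh^\top$ over the candidates $h$ is $I_N$, and each fixed candidate is distributed as $\sigma$ or as $\sigma\otimes\sigma'$. For $u,v\in\R^s$, an {\srht} is applied to $u$, and a {\tsrht} to $u\otimes v$, in time $O(s\log s+m)$.

\subsection{Concentration}

\begin{lemma}[Theorems 4.1.1 and 6.1.1 in \cite{t15}]\label{lem:conc}
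\leavevmode
\begin{itemize}
\item[(a)] For $d_1\times d_2$ matrices $B_a$ and independent signs $\sigma_a$, with probability $1-\delta$,
\[
\Big\|\sum_a\sigma_aB_a\Big\|^2\le2\ln\frac{d_1+d_2}{\delta}\cdot\max\Big\{\Big\|\sum_aB_a^\top B_a\Big\|,\Big\|\sum_aB_aB_a^\top\Big\|\Big\}.
\]
\item[(b)] Let $B$ be a random $n\times n$ matrix with $\|B\|\le b$ and $\|\E BB^\top\|,\|\E B^\top B\|\le v$. Let $\ell=\ln(2n/\delta)$. With probability $1-\delta$, the average of $m$ independent copies of $B$ is within $C(\sqrt{v\ell/m}+b\ell/m)$ of $\E B$.
\end{itemize}
\end{lemma}

Let $(B_a)_{a\in[N]}$ be linear maps from $\R^n$ to a real Hilbert space. For an {\srht}, the \emph{flattenings} of this family are the block column and the block row formed by the $B_a$. For a {\tsrht}, the index is a pair $a=(a_1,a_2)$, and there are two more flattenings. They are the block matrices with rows indexed by one of $a_1,a_2$ and columns by the other.

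\begin{lemma}\label{lem:chaos}
If every flattening has squared norm at most $v$, then with probability $1-\delta$ every candidate $h$ satisfies $\|\sum_ah_aB_a\|^2\le Cv\ln^2(2nN/\delta)$.
\end{lemma}
\begin{proof}
The ranges of the $B_a$ span at most $nN$ dimensions. By a union bound it suffices to treat one candidate. For an {\srht}, use Lemma~\ref{lem:conc}(a). For a {\tsrht}, let $B'_{a_2}=\sum_{a_1}\sigma_{a_1}B_{a_1a_2}$. Apply Lemma~\ref{lem:conc}(a) to the block column and to the block row formed by the $B'_{a_2}$. The four variances that appear are the squared norms of the four flattenings. Then fix $\sigma$ and apply the same lemma to $\sum_{a_2}\sigma'_{a_2}B'_{a_2}$.
\end{proof}

If $U$ has at most $n$ columns and they are orthonormal, Lemma~\ref{lem:chaos} applied to the rows of $U$ gives $\|U^\top h\|^2=\wt O(n)$. With Lemma~\ref{lem:conc}(b), this recovers a known fact.

\begin{fact}[\cite{t11,akk20}]\label{fact:ose}
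Let $S$ be either sketch, with $m=\wt\Omega(\epsilon^{-2}n)$. For every fixed $Y\in\R^{N\times n}$, we have $(SY)^\top SY\approx_\epsilon Y^\top Y$ with probability $1-\delta$.
\end{fact}

\subsection{Symmetric Tensors}

\begin{theorem}[Coherent states majorize, Section 4 of \cite{ls16}]\label{thm:ls}
Let $1\le t<J$, and let $P_{\rm sym}$ be the projection of $(\C^r)^{\otimes J}$ onto the symmetric tensors. For every $n$, among symmetric unit tensors $v\in(\C^r)^{\otimes(J-t)}$, the sum of the $n$ largest eigenvalues of $P_{\rm sym}(I_{r^t}\times vv^*)P_{\rm sym}$ is maximized by $v=u^{\otimes(J-t)}$, where $u$ is any unit vector.
\end{theorem}

\section{Technical Overview}\label{sec:overview}

One level of repeated squaring replaces a Gram matrix $G$ by a sampled matrix $\wh G$, and must preserve $G^{\circ q}$, where $q$ is the degree that remains. The analysis of \cite{swyz21} asks for $\wh G\approx_{\epsilon/q}G$, which takes $\epsilon^{-2}nq^2$ samples.

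We ask only that $\wh G\circ G^{\circ(j-1)}\approx_{\epsilon/j}G^{\circ j}$ for $j\le q$. This condition is linear in $\wh G$, so matrix concentration applies to it directly. It is also enough. Split the $j$ factors into two halves. The error of either half is controlled by the linear condition, with the other half serving as the exact factors. What remains is the product of the two errors, and that is of second order.

The exact factors reduce the variance. Sampling $G$ by itself has variance parameter $n$, but one factor out of $j$ has variance parameter $O(1+r/j+n/j^2)$. This follows from Theorem~\ref{thm:ls}. Multiplying by $(j/\epsilon)^2$ gives the width $\epsilon^{-2}(j^2+rj+n)$.

The term $j^2$ is needed just to preserve the length of one point. For $j\gg n$ we restore the lengths exactly. The remaining error then vanishes to second order when two points coincide. We bound it with a Bernstein-type inequality: for any $n$ unit vectors, $G^{\circ(j-2)}$ and $G^{\circ j}$ agree up to a factor $1\pm O(n\log j/j)$, however close together the vectors are.

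For the lower bounds, we find $2(p+R)$ real points whose tensor powers nearly span a complex tensor $u^{\otimes p}$ together with $R-1$ of its derivatives. A sketch must then preserve $\Omega(R)$ inner products with $u$ to total accuracy $\epsilon/\sqrt p$. The lengths of the real points do not reveal these inner products.

\section{Sketching Algorithm for the Polynomial Kernel}\label{sec:alg}

We state the algorithm, introduce the norms used to measure its errors, and prove that controlling one factor of a power is enough.

\subsection{Definitions}

Let $k=\lfloor\log_2p\rfloor$ and $p_l=\lfloor p/2^l\rfloor$. Let $\mathcal B$ be the set of positions of the $1$ bits of $p$. Algorithm~\ref{alg} is Algorithm~1 of \cite{swyz21} with two additions: the normalization on line~\ref{line:norm} and a final compression $T'$. The matrices $T$ and $T'$ are {\srht}s, the $S_l$ and $S'_l$ are {\tsrht}s, and all are independent. All have $m$ rows, except that $T'$ has $\wt\Theta(\epsilon^{-2}n)$ rows. We set $0/\|0\|=0$.

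\begin{algorithm}[ht]
\caption{Repeated squaring with width $m$ and normalization threshold $L$}\label{alg}
\begin{algorithmic}[1]
\Procedure{Sketch}{$x\in\R^d,p,L$}
\For{$l=0$ to $k$}
\State $w_l\gets T(x/\|x\|)$ if $l=0$, and $w_l\gets S_l(w_{l-1}^{\otimes2})$ otherwise
\State If $p_l\ge L$, then $w_l\gets w_l/\|w_l\|$ \label{line:norm}
\EndFor
\State $z\gets w_k$
\For{$l\in\mathcal B\setminus\{k\}$}
\State $z\gets S'_l(z\otimes w_l)$
\EndFor
\State \Return $\|x\|^p\,T'z$
\EndProcedure
\end{algorithmic}
\end{algorithm}

For $L=\infty$, the output is $\Pi x^{\otimes p}$ for an oblivious linear map $\Pi$. For finite $L$, it is a scalar multiple of $\Pi x^{\otimes p}$. We write $Z$ for the result of applying the algorithm to each column of $X$.

\subsection{Norms Relative to a Kernel}

Fix an $n\times n$ matrix $G\succeq0$, and let $K_j=G^{\circ j}$ and $\|u\|_{(j)}=(u^\top K_ju)^{1/2}$. For a matrix $M$ and a vector $f$, let $\|M\|_{(j)}$ and $|f|_{(j)}$ be the least numbers in $[0,\infty]$ such that, for all $u,v$,
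\[
|u^\top Mv|\le\|M\|_{(j)}\|u\|_{(j)}\|v\|_{(j)},\qquad\|D_fu\|_{(j)}\le|f|_{(j)}\|u\|_{(j)}.
\]
When they are finite, they are the operator norms of $\overline M=K_j^{+/2}MK_j^{+/2}$ and of $K_j^{1/2}D_fK_j^{+/2}$. The norm $|\cdot|_{(j)}$ is submultiplicative. Multiplying $M$ by $D_f$ on either side multiplies $\|M\|_{(j)}$ by at most $|f|_{(j)}$.

\begin{fact}\label{fact:schur}
If all $\|M_b\|_{(j)}$ and $\|M'_b\|_{(j')}$ are finite, then
\[
\Big\|\sum_bM_b\circ M'_b\Big\|_{(j+j')}^2\le\Big\|\sum_b\overline{M_b}\,\overline{M_b}^\top\Big\|\cdot\Big\|\sum_b\overline{M'_b}^\top\overline{M'_b}\Big\|,
\]
where the bars refer to degrees $j$ and $j'$ respectively. In particular, $\|M\circ M'\|_{(j+j')}\le\|M\|_{(j)}\|M'\|_{(j')}$.
\end{fact}
\begin{proof}
Let $\Psi$ be the columnwise tensor product of $K_j^{1/2}$ and $K_{j'}^{1/2}$. Then $\Psi^\top\Psi=K_{j+j'}$ and $M_b\circ M'_b=\Psi^\top(\overline{M_b}\times I)(I\times\overline{M'_b})\Psi$. Sum over $b$ and apply Cauchy--Schwarz.
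\end{proof}

\subsection{From One Factor to All Factors}

For a symmetric matrix $\wt G$, define
\[
\err_j(\wt G)=\max_{0\le a\le j}\|\wt G^{\circ a}\circ K_{j-a}-K_j\|_{(j)}.
\]

\begin{lemma}\label{lem:boot}
Let $1\le L\le q$ and $\eta\le1/15$. Suppose that for all $j$ with $L\le j\le q$,
\begin{equation}\label{eq:first}
\|(\wt G-G)\circ K_{j-1}\|_{(j)}\le\eta/j,
\end{equation}
and that $\err_j(\wt G)\le5\eta$ for those $j$ in this range that are less than $2L$. Then $\err_j(\wt G)\le5\eta$ for all $L\le j\le q$. For $L=1$, the second hypothesis follows from the first.
\end{lemma}
\begin{proof}
We use induction on $j\ge2L$. Let $j_1=\lfloor j/2\rfloor$ and $j_2=\lceil j/2\rceil$. Write $a=a_1+a_2$ with $0\le a_i\le j_i$, and let $F_i=\wt G^{\circ a_i}\circ K_{j_i-a_i}-K_{j_i}$. Then
\[
\wt G^{\circ a}\circ K_{j-a}-K_j=F_1\circ F_2+F_1\circ K_{j_2}+F_2\circ K_{j_1}.
\]
By Fact~\ref{fact:schur} and induction, the first term has norm at most $25\eta^2$. The second term telescopes:
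\[
F_1\circ K_{j_2}=\sum_{i=0}^{a_1-1}\big(\wt G^{\circ i}\circ K_{j_1-i}\big)\circ\big((\wt G-G)\circ K_{j_2-1}\big).
\]
So its norm is at most $j_1(1+5\eta)\eta/j_2$. The third term is bounded in the same way. Since $j_1/j_2+j_2/j_1\le5/2$, the total is at most $25\eta^2+\frac52(1+5\eta)\eta\le5\eta$.
\end{proof}

\subsection{Main Result}

Let $X$ have unit columns. Let $A_l$ be the Gram matrix of the $n$ vectors $w_l$, taken after line~\ref{line:norm}. The Gram matrix of the input to level $l$ is $G_0=X^\top X$ for $l=0$, and $G_l=A_{l-1}^{\circ2}$ for $l\ge1$.

\begin{theorem}[Correctness]\label{thm:correct}
Suppose that $A_l^{\circ p_l}\approx_\gamma G_l^{\circ p_l}$ for $0\le l\le k$. Suppose also that $T'$ and each $S'_l$ preserve the Gram matrix of their input up to $\approx_\gamma$. Then $(1-\gamma)^{2k+2}K\preceq Z^\top Z\preceq(1+\gamma)^{2k+2}K$.
\end{theorem}
\begin{proof}
Let $\Phi_l$ be the entrywise product of $A_l^{\circ p_l}$ and of all $A_i$ with $i\in\mathcal B$ and $i<l$. Then $\Phi_0\approx_\gamma K$. Since $p_{l-1}-2p_l$ is bit $l-1$ of $p$, the Schur product theorem gives $\Phi_l\approx_\gamma\Phi_{l-1}$. Finally, $\Phi_k$ is the entrywise product of the $A_i$ over $i\in\mathcal B$. At most $k+1$ further sketches turn it into $Z^\top Z$. By the Schur product theorem, each contributes one factor $1\pm\gamma$.
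\end{proof}

\section{Analysis of the Sketching Matrices}\label{sec:analysis}

We first analyze a single \emph{step}. Its input is a fixed matrix $Y\in\R^{N\times n}$. Either $S$ is an {\srht}, or $Y=W^{\otimes2}$ and $S$ is a {\tsrht}. We put $G=Y^\top Y$, $K_j=G^{\circ j}$ and $\wh G=(SY)^\top SY$. To each candidate $h$ we attach the vector $y=Y^\top h\in\R^n$. The average of $yy^\top$ over all candidates is $G$, and its average over the sampled candidates is $\wh G$.

\subsection{The Variance of One Factor}

For $A,B\succeq0$, define
\[
\theta(A,B)=\max_{b:\ bb^\top\preceq B}\tr\big[(A\circ B)^+(A\circ bb^\top)\big].
\]
If $A=\sum_a\xi_a\xi_a^\top$ and $B_a=B^{1/2}D_{\xi_a}(A\circ B)^{+/2}$, then
\begin{equation}\label{eq:theta}
\Big\|\sum_aB_a^\top B_a\Big\|\le1,\qquad\Big\|\sum_aB_aB_a^\top\Big\|=\theta(A,B).
\end{equation}
The first sum is a projection. For the second, evaluate it on a unit vector $v$ and put $b=B^{1/2}v$.

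Suppose that $A'\approx_{1/3}A$ and $B'\approx_{1/3}B$. Then $A'\circ B'$ has the same range as $A\circ B$, and $(A'\circ B')^+\preceq\frac94(A\circ B)^+$. Therefore
\begin{equation}\label{eq:stable}
\theta(A',B')\le\tfrac94\cdot\tfrac43\cdot\tfrac43\,\theta(A,B)=4\,\theta(A,B).
\end{equation}

\begin{lemma}\label{lem:theta}
Let $A\succeq0$ be an $n\times n$ matrix of rank at most $r$, and let $1\le t\le J$. Then
\[
\theta(A^{\circ t},A^{\circ(J-t)})\le1+r\,\frac tJ+n\,\frac{t^2}{J^2}.
\]
The last term can be dropped when $t=1$.
\end{lemma}
\begin{proof}
For $t=J$, the left side is the rank of $A^{\circ t}$, and the claim is clear. Let $t<J$, and write $A=U^\top U$ with $U\in\R^{r\times n}$. Every admissible $b$ equals $(U^{\otimes(J-t)})^\top v$ for a symmetric tensor $v$ with $\|v\|\le1$. The trace that defines $\theta$ is then $\tr[P(I\times vv^\top)]$, where $P$ projects onto the column span of $U^{\otimes J}$. This projection has rank at most $n$, and $P\preceq P_{\rm sym}$. So the trace is at most the sum of the $n$ largest eigenvalues of $P_{\rm sym}(I\times vv^\top)P_{\rm sym}$.

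By Theorem~\ref{thm:ls}, we may take $v=u^{\otimes(J-t)}$, where $u$ is the first basis vector. The symmetrized products of basis vectors are then eigenvectors. If $i$ of the $J$ factors differ from $u$, the eigenvalue is the probability that a random ordering puts all of them in the first $t$ places. This is $\binom ti/\binom Ji\le(t/J)^i$. The value $i=0$ occurs once and $i=1$ occurs $r-1$ times. Every other eigenvalue is at most $(t/J)^2$, and is zero when $t=1$.
\end{proof}

For an {\srht} step, let $\theta_j=\max\{1,\theta(G,K_{j-1})\}$. For a {\tsrht} step, put $A=W^\top W$ and let
\[
\theta_j=\max\{1,\ \theta(A^{\circ2},A^{\circ(2j-2)}),\ \theta(A,A^{\circ(2j-1)})\}.
\]
In both cases, Lemma~\ref{lem:theta} gives $\theta_j\le1+2n/j$.

\subsection{A Step Without Normalization}

\begin{lemma}\label{lem:flat}
Let $\tau=C\ln^2(2nNq/\delta)$. With probability $1-\delta$, every candidate satisfies $D_yK_{j-1}D_y\preceq\tau\theta_jK_j$ for all $1\le j\le q$.
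\end{lemma}
\begin{proof}
Since $yy^\top\preceq NG$, the left side vanishes on the null space of $K_j$. So it suffices to bound the norm of $K_{j-1}^{1/2}D_yK_j^{+/2}=\sum_ah_aB_a$. Here $B_a=K_{j-1}^{1/2}D_{\xi_a}K_j^{+/2}$, and $\xi_a$ is row $a$ of $Y$. By \eqref{eq:theta}, the block column and the block row have squared norm at most $\theta_j$.

For a {\tsrht}, we have $\xi_a=\zeta_{a_1}\circ\zeta_{a_2}$, where the $\zeta_i$ are the rows of $W$. Each of the other two flattenings is the block column $(K_{j-1}^{1/2}D_{\zeta_i})_i$ times the block row $(D_{\zeta_i}K_j^{+/2})_i$. The block column has Gram matrix $A^{\circ(2j-1)}$, so replacing it by $(A^{\circ(2j-1)})^{1/2}$ does not change the norm of the product. By \eqref{eq:theta}, the squared norm is $\theta(A,A^{\circ(2j-1)})$. Apply Lemma~\ref{lem:chaos} and a union bound over $j$.
\end{proof}

\begin{lemma}\label{lem:plain}
Let $\eta\le1/15$ and $m=\wt\Omega(\eta^{-2}\max_{j\le q}j^2\theta_j)$. With probability $1-\delta$, we have $\err_j(\wh G)\le5\eta$ for all $1\le j\le q$.
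\end{lemma}
\begin{proof}
Fix signs for which Lemma~\ref{lem:flat} holds, with failure probability $\delta/2$. For a uniform candidate, the matrix $B=K_j^{+/2}D_yK_{j-1}D_yK_j^{+/2}$ satisfies $0\preceq B\preceq\tau\theta_jI$, and its mean is a projection. Hence $\|\E B^2\|\le\tau\theta_j$. Since $D_yK_{j-1}D_y=yy^\top\circ K_{j-1}$, Lemma~\ref{lem:conc}(b) and a union bound give \eqref{eq:first} for $\wh G$ and all $j\le q$. Apply Lemma~\ref{lem:boot} with $L=1$.
\end{proof}

\subsection{A Bernstein Inequality for High Powers}\label{sec:bern}

In this subsection, $G$ is the Gram matrix of real unit vectors $x_1,\dots,x_n$ whose span has dimension $r$. Let $z$ be a standard complex Gaussian vector in the complexification of that span. For $c\in\R^n$, put
\[
f_j(z)=\sum_ic_i(z^\top x_i)^j,\qquad a_j=c^\top K_jc,\qquad\omega=zz^*-\bar zz^\top.
\]
Take real orthonormal coordinates on the span. On polynomials in $z$, with the $L^2$ inner product, multiplication by $z_a$ is adjoint to $\partial/\partial z_a$ \cite{b61}. In particular, $\|f_j\|^2=j!\,a_j$.

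\begin{lemma}\label{lem:bern}
Let $j\ge2n$ and $\Lambda\ge100\,n\ln(4j)$. Then
\[
\text{\rm(a)}\quad\|K_{j-2}-K_j\|_{(j)}\le\Lambda/j,\qquad\qquad\text{\rm(b)}\quad\E\big[|f_j|^2\|\omega\|_F^2\big]\le j\Lambda\|f_j\|^2\quad\text{for all }c.
\]
\end{lemma}
\begin{proof}
Let $\Delta$ be the Laplacian in $z$, and let $s=z^\top z$. The $x_i$ are unit vectors, so $\Delta f_i=i(i-1)f_{i-2}$. If $f_j=0$, then $f_{j-2}=0$ and there is nothing to prove for this $c$. So assume $f_j\ne0$.

{\bf Monotonicity.} For $f$ homogeneous of degree $i$, we have $\Delta(sf)=s\Delta f+(4i+2r)f$. Multiplication by $s$ is adjoint to $\Delta$, so
\begin{equation}\label{eq:fischer}
\|sf\|^2=\|\Delta f\|^2+(4i+2r)\|f\|^2.
\end{equation}
Whenever $f_i\ne0$, let $\rho_i=\|\Delta f_i\|^2/\|f_i\|^2$ and $\beta_i=i(i+r-2)-\rho_i$. For $F=f_{i+2}$, Cauchy--Schwarz and \eqref{eq:fischer} give
\[
\|\Delta F\|^4=\langle F,s\Delta F\rangle^2\le\|F\|^2(\rho_i+4i+2r)\|\Delta F\|^2.
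\]
Thus $\rho_{i+2}\le\rho_i+4i+2r$, which says that $\beta_{i+2}\ge\beta_i$. At the first index of a given parity with $f_i\ne0$, we have $\rho_i=0$. Hence all $\beta_i$ are nonnegative. For $i\ge2$, the definition of $\beta_i$ reads
\begin{equation}\label{eq:ratio}
a_{i-2}=\Big(1+\frac{r-1}{i-1}-\frac{\beta_i}{i(i-1)}\Big)a_i.
\end{equation}
Consequently $a_i\le\binom{j+r-2}{r-1}a_j\le j^na_j$ for all $i\le j$ of the same parity as $j$.

{\bf Growth.} Let $J\ge2$ and $M=\lfloor J/2\rfloor$. Fix a complex unit vector $u$, and let $\zeta_i=(u^\top x_i)^2$, so that $|\zeta_i|\le1$. Newton's formula interpolates $\zeta^M$ at $\zeta_1,\dots,\zeta_n$ by a polynomial of degree less than $n$. The divided difference of order $t$ is a sum of $\binom Mt$ monomials in the $\zeta_i$. So the absolute values of the coefficients of the interpolant sum to at most $\sum_{t<n}\binom Mt2^t\le J^n$. Since $|f_i(u)|^2\le a_i$, we get $|f_J(u)|^2\le J^{2n}\max_ia_i$, where $i<2n$ has the parity of $J$. Moreover, $a_J$ equals $\binom{J+r-1}{r-1}$ times the average of $|f_J(u)|^2$ over the unit sphere of $\C^r$. Therefore
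\begin{equation}\label{eq:growth}
a_J\le(J+1)^{3n}\max\{a_i:\ i<2n,\ i\equiv J\bmod2\}.
\end{equation}
This step used only $\|x_i\|\le1$.

{\bf Conclusion.} The two steps give $a_{3j}\le(4j)^{4n}a_j$. On the other hand, multiply \eqref{eq:ratio} over the $j$ indices $i=j+2,j+4,\dots,3j$. Since $\beta_i\ge\beta_j$, this gives $a_j\le\exp(r-\beta_j/(9j))\,a_{3j}$. Hence
\[
0\le\beta_j\le45\,jn\ln(4j).
\]
Part (a) now follows from \eqref{eq:ratio}. For part (b), we have $\|\omega\|_F^2=2(\|z\|^4-|s|^2)$. By homogeneity, $\E[|f_j|^2\|z\|^4]=(j+r)(j+r+1)\|f_j\|^2$. By \eqref{eq:fischer}, $\|sf_j\|^2=((j+2)(j+r)-\beta_j)\|f_j\|^2$. So the left side of (b) equals $2((j+r)(r-1)+\beta_j)\|f_j\|^2$, which is at most $j\Lambda\|f_j\|^2$.
\end{proof}

\subsection{A Step With Normalization}

From now on, let $\Lambda=\lceil100\,n\ln(8p)\rceil$ and $L_*=4\Lambda$.

\begin{lemma}\label{lem:normalized}
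Suppose that $Y$ has unit columns, $p\ge L_*$, $\eta\le1/15$ and $m=\wt\Omega(\eta^{-2}n^2)$. Let $\nu$ be the vector of column norms of $SY$. With probability $1-\delta$, all $\nu_i$ are positive, and $\wt G=D_\nu^{-1}\wh GD_\nu^{-1}$ satisfies $\err_j(\wt G)\le5\eta$ for all $L_*\le j\le p$.
\end{lemma}
\begin{proof}
We verify the two hypotheses of Lemma~\ref{lem:boot}. Each event below is taken with failure probability $\delta/(Cp)$. We write $j_1=\lfloor j/2\rfloor$ and $j_2=\lceil j/2\rceil$.

{\bf A good choice of signs.} Let $\xi_b$ be row $b$ of $Y$. For a candidate, define the antisymmetric matrices
\[
\Omega_b=y\xi_b^\top-\xi_by^\top,\qquad M_{j,b}=K_j^{+/2}(\Omega_b\circ K_{j-1})K_j^{+/2}.
\]
Note that $\|\Omega_b\circ K_{j-1}\|_{(j)}\le\|\Omega_b\|_{(1)}<\infty$. We claim that for some $\tau=\wt O(1)$, with high probability, all candidates and all $2\Lambda\le j\le p+2$ satisfy
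\begin{equation}\label{eq:good}
D_yK_{j-1}D_y\preceq\tau K_j,\qquad\Big\|\sum_bM_{j,b}^\top M_{j,b}\Big\|\le\frac{\tau\Lambda}j.
\end{equation}
The first bound is Lemma~\ref{lem:flat}, since $\theta_j\le2$.

For the second, apply Section~\ref{sec:bern} to the columns of $Y$. For $u\in\R^n$, let $g_u=f_j/\sqrt{j!}$ with $c=K_j^{+/2}u$, so that $\|g_u\|\le\|u\|$. For polynomials $f,g$, adjointness gives $\E[\bar f\omega_{ab}g]=\langle\partial_af,\partial_bg\rangle-\langle\partial_bf,\partial_ag\rangle$. Hence
\[
v^\top M_{j,b}u=\frac1j\,\E\Big[\bar g_vg_u\sum_ah_a\omega_{ab}\Big],\qquad\text{and so}\qquad\sum_b\|M_{j,b}u\|^2\le\frac1{j^2}\Big\|\sum_ah_aB_au\Big\|^2,
\]
where $B_au=(g_u\omega_{ab})_b$ is a vector-valued $L^2$ function. A flattening of $(B_a)$ acts on a tuple of vectors $u_i$. By Cauchy--Schwarz at each point $z$, the image has squared norm at most $\sum_i\E[|g_{u_i}|^2\|\omega\|_F^2]$. By Lemma~\ref{lem:bern}(b), this is at most $j\Lambda\sum_i\|u_i\|^2$. Lemma~\ref{lem:chaos} now proves the claim. Fix signs for which \eqref{eq:good} holds.

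{\bf Three bounds for each candidate.} For a vector $f$, let $\Gamma(f)=f\one^\top-\one f^\top$. Let $F=y^2\one^\top+\one(y^2)^\top$ and $R_y=yy^\top-\frac12F\circ G$. We show that
\begin{equation}\label{eq:three}
|y^2|_{(j)}\le2\tau,\qquad\|\Gamma(y^2)\circ K_j\|_{(j)}\le4\tau\sqrt{\Lambda/j},\qquad\|R_y\circ K_{j-1}\|_{(j)}\le4\tau\Lambda/j.
\end{equation}
The first two bounds are for $2\Lambda\le j\le p$, and the third is for $L_*\le j\le p$.

Lemma~\ref{lem:bern}(a) gives $K_{j+2}\preceq2K_j$. So $D_y^2K_jD_y^2\preceq\tau^2K_{j+2}\preceq2\tau^2K_j$, which proves the first bound.

The matrix $\sum_b\xi_b\xi_b^\top=G$ has unit diagonal. Comparing entries therefore gives
\[
\Gamma(y^2)=\sum_b\big(D_y\Omega_bD_{\xi_b}+D_{\xi_b}\Omega_bD_y\big),\qquad\sum_b\Omega_b^{\circ2}=F-2\,G\circ yy^\top.
\]
By \eqref{eq:good} and Cauchy--Schwarz,
\begin{align*}
\Big|\sum_bu^\top D_y(\Omega_b\circ K_j)D_{\xi_b}v\Big|
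&\le\|D_yu\|_{(j+1)}\sqrt{\tau\Lambda/j}\,\Big(\sum_b\|D_{\xi_b}v\|_{(j+1)}^2\Big)^{1/2}\\
&\le\tau\sqrt{\Lambda/j}\,\|u\|_{(j+2)}\|v\|_{(j+2)}.
\end{align*}
The other half of $\Gamma(y^2)\circ K_j$ is the negative transpose of this matrix. With $K_{j+2}\preceq2K_j$, the second bound follows.

For the third bound, the formula for $\sum_b\Omega_b^{\circ2}$ gives
\[
R_y\circ K_{j-1}=-\frac12\sum_b(\Omega_b\circ K_{j_1-1})\circ(\Omega_b\circ K_{j_2-1})+\frac12F\circ(K_{j-2}-K_j).
\]
By Fact~\ref{fact:schur} and \eqref{eq:good}, the first term has norm at most $\tau\Lambda/(2\sqrt{j_1j_2})\le2\tau\Lambda/j$. By Lemma~\ref{lem:bern}(a), the second has norm at most $|y^2|_{(j)}\Lambda/j\le2\tau\Lambda/j$.

{\bf Sampling.} Over all candidates, $y^2-\one$, $\Gamma(y^2)$ and $R_y$ have mean zero. Their averages over the sample are $\phi=\nu^2-\one$, $\Gamma(\phi)$, and the matrix $R$ with entries $\wh G_{ii'}-\frac12(\nu_i^2+\nu_{i'}^2)G_{ii'}$. Let $\kappa=\eta/10$. Apply Lemma~\ref{lem:conc}(b) with the bounds \eqref{eq:three} and $v=b^2$. Since $m=\wt\Omega(\tau^2\Lambda^2/\kappa^2)$, we obtain, in the same ranges of $j$,
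\[
|\phi|_{(j)}\le\kappa/L_*,\qquad\|\Gamma(\phi)\circ K_j\|_{(j)}\le\kappa/\sqrt j,\qquad\|R\circ K_{j-1}\|_{(j)}\le\kappa/j.
\]
Testing on coordinate vectors shows that $|\phi_i|\le|\phi|_{(j)}<1$, so $\nu_i>0$. Expand the powers of $\nu=(\one+\phi)^{1/2}$ in binomial series, and use $\Gamma(\phi^t)=\sum_{i<t}D_\phi^i\Gamma(\phi)D_\phi^{t-1-i}$. For $0\le a\le2L_*$, this gives
\[
|\nu^{-a}-\one|_{(j)}\le(1-\kappa/L_*)^{-a/2}-1\le2\kappa,\qquad\|\Gamma(\nu)\circ K_j\|_{(j)}\le\kappa/\sqrt j.
\]

{\bf The two hypotheses.} Comparing entries, $\wt G-G=D_\nu^{-1}\big(R+\frac12G\circ\Gamma(\nu)^{\circ2}\big)D_\nu^{-1}$. Split $K_j=K_{j_1}\circ K_{j_2}$ and use Fact~\ref{fact:schur}. For $L_*\le j\le p$, we get
\[
\|(\wt G-G)\circ K_{j-1}\|_{(j)}\le(1+2\kappa)^2\Big(\frac\kappa j+\frac{\kappa^2}{2\sqrt{j_1j_2}}\Big)\le\frac\eta j.
\]
Next, $j^2\theta_j=\wt O(n^2)$ for $j<2L_*$, so Lemma~\ref{lem:plain} gives $\err_j(\wh G)\le\kappa$ for these $j$. We have $\wt G^{\circ a}\circ K_{j-a}=D_\nu^{-a}(\wh G^{\circ a}\circ K_{j-a})D_\nu^{-a}$. Hence $\err_j(\wt G)\le(1+2\kappa)^2(1+\kappa)-1\le\eta$ for all $j\le p$ with $L_*\le j<2L_*$. Lemma~\ref{lem:boot} completes the proof.
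\end{proof}

\subsection{Main Result}

\begin{theorem}[Main result]\label{thm:main}
Let $p\ge1$ be an integer, let $\epsilon,\delta\in(0,1)$, and let $1\le r\le\min(n,d)$. Run Algorithm~\ref{alg} with either of the following settings:
\begin{itemize}
\item[(a)] $L=\infty$ and $m=\wt\Theta(\epsilon^{-2}(n+pr+p^2))$, so that $Z=\Pi X^{\otimes p}$ for an oblivious linear map $\Pi$;
\item[(b)] $L=L_*$ and $m=\wt\Theta(\epsilon^{-2}(n+\bar pr+\bar p^2))=\wt O(\epsilon^{-2}n\min(p,n))$.
\end{itemize}
For every $X\in\R^{d\times n}$ of rank at most $r$, with probability at least $1-\delta$,
\[
Z^\top Z\approx_\epsilon(X^{\otimes p})^\top X^{\otimes p}.
\]
The matrix $Z$ has $\wt O(\epsilon^{-2}n)$ rows and is computed in time $\wt O(nd+nm)$.
\end{theorem}
\begin{proof}
Scaling a column of $X$ by $c\ge0$ scales the corresponding columns of $Z$ and $X^{\otimes p}$ by $c^p$. So we may assume that the columns are unit vectors. Let $\gamma=\epsilon/(12(k+1))$, so that $(1\pm\gamma)^{2k+2}$ lies in $[1-\epsilon/3,1+\epsilon/3]$. We expose the sketches in order, giving each one failure probability $\delta/(2k+2)$, and we verify the hypotheses of Theorem~\ref{thm:correct}. Fact~\ref{fact:ose} handles $T'$ and the $S'_l$. For the levels we take $\eta=\gamma/5$.

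{\bf Setting (a).} We show by induction on $l$ that $A_l^{\circ j}\approx_\gamma G_l^{\circ j}$ for all $j\le p_l$. At level $0$, Lemma~\ref{lem:theta} gives $\theta_j\le1+r/j$. At a level $l\ge1$, the earlier levels give
\[
A_{l-1}^{\circ i}\approx_{1/3}G_0^{\circ(i2^{l-1})}\qquad\text{for all }i\le p_{l-1}.
\]
Apply \eqref{eq:stable}, and then Lemma~\ref{lem:theta} to $G_0$ with $J=j2^l$ and $t\in\{2^{l-1},2^l\}$. For $j\le p_l$, this gives $\theta_j\le4(1+r/j+n/j^2)$. At every level, then, $j^2\theta_j\le4(p^2+pr+n)$, and Lemma~\ref{lem:plain} completes the induction.

{\bf Setting (b).} If $p<L_*$, then nothing is normalized and $p=\wt O(\bar p)$, so (a) applies. Otherwise $m=\wt\Theta(\epsilon^{-2}n^2)$. The levels with $p_l\ge L_*$ come first, so each of them receives unit vectors, and Lemma~\ref{lem:normalized} applies. At the other levels, $j\le p_l<L_*$ gives $j^2\theta_j\le j^2+2nj=\wt O(n^2)$, and Lemma~\ref{lem:plain} applies.

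{\bf Running time.} Each column takes $O(d\log d+m)$ time for $T$, and $\wt O(m)$ time for each of the $O(\log p)$ other sketches.
\end{proof}

\subsection{Discussion}

Table~\ref{tab} compares the running times. Up to logarithms, setting (a) divides the second term of \cite{swyz21} by at least $\min(p,n)$, and setting (b) divides it by at least $p$. The smaller number of output rows is only the effect of composing with $T'$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
{\bf Reference} & {\bf Type} & {\bf Running time, up to logarithms}\\
\hline
\cite[Theorem 1]{akk20} & oblivious, linear & $pnd+\epsilon^{-2}n^3p^2$\\
\cite[Theorem 3]{akk20} & oblivious, linear & $\epsilon^{-2}p^5(nd+n^2)$\\
\cite{wz22} & adaptive, ridge $\lambda>0$ & $nd+\poly(p/\epsilon)\,n\,(s_\lambda^2+\sqrt{\|K\|/\lambda})$\\
\cite{swyz21} & oblivious, linear & $nd+\epsilon^{-2}n^2p^2$\\
\hline
Theorem~\ref{thm:main}(a) & oblivious, linear & $nd+\epsilon^{-2}n(n+pr+p^2)$\\
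Theorem~\ref{thm:main}(b) & oblivious, rescaled & $nd+\epsilon^{-2}n(n+\bar pr+\bar p^2)$\\
\hline
\end{tabular}
\caption{Running times for dense inputs. Here $s_\lambda=\tr[K(K+\lambda I)^{-1}]$.}\label{tab}
\end{table}

Exact evaluation of $K$ by fast matrix multiplication is not oblivious, but it is faster in some ranges, for example when $d$ and $p$ are both about $n$.

The ideal bound would be $\wt O(nd+\epsilon^{-2}n^2)$ for all parameters. We reach it when $\bar p(r+\bar p)\le n+\epsilon^2d$. The next section shows that repeated squaring cannot reach it in general, as long as each level has to preserve the kernel. Those are lower bounds on dimensions. We do not rule out a faster algorithm of a different kind.

\section{Lower Bounds}\label{sec:lower}

In this section, $\epsilon$ is at most a small absolute constant. A configuration with fewer than $n$ points is padded by repeating a point.

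\subsection{A Hard Configuration}

Let $R\ge2$. Choose an orthonormal basis $u_{\pm1},\dots,u_{\pm R}$ of $\C^{2R}$ with $u_{-k}=\bar u_k$. For small $s>0$, put $\gamma_{\pm k}=s^{1+k/(2R)}$ for $2\le k\le R$, and $\gamma_{\pm1}=\frac12-\sum_{k=2}^R\gamma_k$. Then
\[
x(t)=\sum_{1\le|k|\le R}\sqrt{\gamma_k}\,e^{\mathrm ikt}u_k
\]
is a real unit vector. Let $M=2(p+R)$, and let $X_s$ have the $M$ columns $x(2\pi l/M)$.

\begin{lemma}\label{lem:hard}
As $s\to0$, each of the following tensors is a limit of vectors in the complex column span of $X_s^{\otimes p}$:
\[
v_1=u_1^{\otimes p},\qquad v_k=\frac1{\sqrt p}\sum_{i=1}^pu_1^{\otimes(i-1)}\otimes u_k\otimes u_1^{\otimes(p-i)}\quad(2\le k\le R).
\]
\end{lemma}
\begin{proof}
Average $e^{-\mathrm i(p-1+k)t}x(t)^{\otimes p}$ over the $M$ points. The result is the sum of $\bigotimes_i\sqrt{\gamma_{k_i}}u_{k_i}$ over all tuples with $\sum_ik_i\equiv p-1+k\pmod M$. Call an entry $k_i$ \emph{large} if $|k_i|\ge2$. For a tuple with at most one large entry, both sides of the congruence have absolute value less than $M/2$, so they are equal.

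For $k=1$, the only tuple with no large entry is $(1,\dots,1)$, and all other terms tend to zero. For $k\ge2$, there must be a large entry. If there is exactly one, it is at least $k$, and it equals $k$ only when all other entries are $1$. Those tuples give a multiple of $v_k$ of order $\sqrt{\gamma_k}$. A single entry greater than $k$ gives a coefficient $o(\sqrt{\gamma_k})$. Two or more large entries give a coefficient at most $s$, which is also $o(\sqrt{\gamma_k})$.
\end{proof}

\subsection{The First Projection}

\begin{theorem}\label{thm:lower}
Let $3\le r\le n$, and let $d$ be sufficiently large in terms of $n,p,\epsilon$. Let $T\in\R^{m\times d}$ be random. Suppose that for every $X\in\R^{d\times n}$ with unit columns and rank at most $r$, some fixed algorithm, given $T$ and $TX$, outputs $\wt K\approx_\epsilon K$ with probability at least $9/10$. Then
\[
m=\Omega(\epsilon^{-2}\bar p(r+\bar p)).
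\]
If the columns may have arbitrary norms, then $m=\Omega(\epsilon^{-2}p(r+p))$.
\end{theorem}
\begin{proof}
{\bf Reduction.} Let $X_0$ have $r'\le r$ rows. Let $(E_a)_{a\in\mathcal A}$, with $|\mathcal A|\ge2$, be a finite family of symmetric matrices of norm at most $1/2$. Put $X_a=(I+E_a)^{1/2}X_0$. Call the family \emph{separated} if no matrix is an $\epsilon$-approximation of the kernels of two different $X_a$. We claim that a separated family of admissible inputs forces
\begin{equation}\label{eq:fano}
m\cdot\max_a\|E_a\|_F^2=\Omega(\log|\mathcal A|).
\end{equation}
Use the input $UX_a$, where $a$ is uniform and $U\in\R^{d\times r'}$ is a uniformly random isometry. By averaging, fix $T$. We may assume that its rows are orthonormal. The algorithm sees a function of $\sqrt d\,TU(I+E_a)^{1/2}$, and its output determines $a$ with probability $9/10$. As $d\to\infty$, this matrix converges in total variation to $m$ independent samples of $N(0,I+E_a)$ \cite{del92}. So such samples determine $a$ with probability $4/5$. Each sample has relative entropy at most $\|E_a\|_F^2/2$ with respect to $N(0,I)$. Fano's inequality gives \eqref{eq:fano}.

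{\bf The term $\bar p^2$.} Let $k=\min(p,\lfloor(n-1)/2\rfloor)$. Take the $2k+1$ points $(\sqrt{1-\alpha},\sqrt\alpha\cos t,\sqrt\alpha\sin t)$, with $t$ equally spaced on the circle. Their kernel $(1-\alpha+\alpha\cos(t-t'))^p$ is circulant. As $\alpha\to0$, its eigenvalue at frequency $k$ is $(2k+1)\binom pk(\alpha/2)^k(1+o(1))$. Replacing $\alpha$ by $(1+4\epsilon/k)\alpha$ multiplies this eigenvalue by at least $1+4\epsilon-o(1)>\frac{1+\epsilon}{1-\epsilon}$. So for small $\alpha$ the two configurations are separated. They are related by a diagonal matrix $E$ with $\|E\|_F=O(\epsilon/k)$. By \eqref{eq:fano}, $m=\Omega(\epsilon^{-2}\bar p^2)$. With arbitrary norms, a single point and $E\in\{0,4\epsilon/p\}$ give $m=\Omega(\epsilon^{-2}p^2)$.

{\bf The term $pr$.} The bounds above suffice unless $r\ge16$ and $p\le r/4$. In that case, let $R=\lfloor r/4\rfloor$ and $X_0=X_s$, which has at most $n$ columns. For $a=(a_4,\dots,a_R)\in\R^{R-3}$, define $E_a$ in the basis $(u_k)$ by
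\[
(E_a)_{k,1}=a_k,\qquad(E_a)_{k-2,-1}=-a_k\sqrt{\gamma_k/\gamma_{k-2}}\qquad(4\le k\le R).
\]
Extend these entries so that they are invariant under $(k,l)\mapsto(l,k)$ and $(k,l)\mapsto(-k,-l)$, and let all others be zero. Then $E_a$ is a real symmetric operator with $\|E_a\|_F^2\le8\|a\|^2$. The two displayed entries cancel in $x(t)^*E_ax(t)$, and so do their images under the two symmetries. Hence $X_a$ has unit columns.

The kernel of $X_a$ is the form $(I+E_a)\times\dots\times(I+E_a)$ evaluated on the columns of $X_s^{\otimes p}$. As $s\to0$, we have $\gamma_k/\gamma_{k-2}\to0$. So the matrix of this form, on the vectors of Lemma~\ref{lem:hard} that approach $v_1,v_4,\dots,v_R$, tends to
\[
Q_a=\begin{pmatrix}1&\sqrt p\,a^\top\\ \sqrt p\,a&I+(p-1)aa^\top\end{pmatrix}.
\]
Let $\sqrt p\,a$ range over $2^{R-3}$ points of norm at most $10\epsilon$ with pairwise distances at least $5\epsilon$. Such points exist by a volume argument. Then $\|Q_a\|\le2$, and $\|Q_a-Q_{a'}\|\ge5\epsilon$ for $a\ne a'$. Two kernels $K,K'$ with a common $\epsilon$-approximation satisfy $\pm(K-K')\preceq\epsilon(K+K')$. In the limit this would give $\|Q_a-Q_{a'}\|\le4\epsilon$. So the family is separated for small $s$, and \eqref{eq:fano} gives $m=\Omega(\epsilon^{-2}pr)$.
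\end{proof}

\subsection{The First Squaring}

For moderate $d$ one could take $T=I$. The next theorem shows that the cost then appears in $w_1$, whichever sketch is used to compute it. For $d\ge n/\epsilon$, writing down $w_1$ for all points takes $\Omega(\epsilon^{-2}n^2p)$ time.

\begin{theorem}\label{thm:lower2}
Let $p=2q$ and $4p\le n\le d$. Let $Q\in\R^{m\times d^2}$ be random. Suppose that for every $X\in\R^{d\times n}$, with probability at least $9/10$, we have $((QX^{\otimes2})^\top QX^{\otimes2})^{\circ q}\approx_\epsilon K$. Then $m=\Omega(\min\{d^2,\epsilon^{-2}np\})$.
\end{theorem}
\begin{proof}
Let $R=\lfloor n/4\rfloor$, and use the inputs $AX_s$, where $A\in\R^{d\times2R}$ is standard Gaussian. Fix a sequence $s\to0$. With probability at least $9/10$, the guarantee holds for infinitely many of its terms. Fix a $Q$ for which this is so with probability at least $9/10$ over $A$. The vectors $z_k=Au_k$, for $1\le k\le R$, are independent standard complex Gaussians. Put $z=z_1$, and write $\partial_u$ for the holomorphic derivative in direction $u$. By Lemma~\ref{lem:hard}, on our event $Q\times\dots\times Q$ preserves squared norms up to $1\pm\epsilon$ on the space of tensors $\partial_u(z^{\otimes p})$ with $u\in V=\operatorname{span}(z_1,\dots,z_R)$.

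Let $F(z)=\|Qz^{\otimes2}\|^2$ and $g(z)=F(z)-\|z\|^4$. From $F^q=(1\pm\epsilon)\|z\|^{2p}$ we get $|g|\le C\epsilon\|z\|^4/p$. If $u\in V$ is orthogonal to $z$, then $\partial_u(z^{\otimes p})$ is orthogonal to $z^{\otimes p}$ and has norm $\sqrt p\,\|z\|^{p-1}\|u\|$. The inner product of their images is $qF^{q-1}\partial_ug$. Hence
\[
|\partial_ug|\le C\epsilon\|z\|^3\|u\|/\sqrt p.
\]
In the direction $u=z$ the derivative is $2g$, so the same bound holds on all of $V$. Also $\|A\|\le3\sqrt d$ with probability at least $9/10$. So with probability at least $4/5$,
\[
|g(z)|\le C\epsilon d^2,\qquad\sum_{k=2}^R|\partial_{z_k}g(z)|^2\le C\epsilon^2d^4/p.
\]
The Carbery--Wright inequality \cite{cw01} states that a polynomial $f$ of degree at most $8$ in Gaussian variables has $\Pr[|f|\le t]\le C(t/\E|f|)^{1/8}$. Thus both bounds hold in expectation, with larger constants. The second expectation is $(R-1)\E\|\partial g\|^2$. The Gaussian Poincar\'e inequality now gives $\Var g\le C\epsilon^2d^4/(np)$.

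Let $B$ be the compression of $Q^\top Q$ to the symmetric tensors, a space of dimension $D=d(d+1)/2$. Then $\E g=2(\tr B-D)$, so $\tr B\ge D/2$ for small $\epsilon$. The degree-$4$ Hermite component of $g$ has squared norm $4\|B-I\|_F^2$. Since $B$ has rank at most $m$, either $m>D/4$ or
\[
\Var g\ge4\|B-I\|_F^2\ge4(\tr B-m)^2/m\ge D^2/(4m).
\]
Comparing the two bounds on $\Var g$ proves the theorem.
\end{proof}

\section{Applications}\label{sec:app}

The step lemmas hold for many degrees at once, so a single projection preserves many kernels.

\subsection{Dot-Product Kernels}

\begin{corollary}\label{cor:all}
Let $X$ have rank at most $r$, and let $T$ be an {\srht} with $\wt\Theta(\epsilon^{-2}\bar p(r+\bar p))$ rows. With probability $1-\delta$, from $TX$ and the column norms of $X$ one can compute an $\epsilon$-approximation of every matrix $\sum_{j\le p}c_j(X^\top X)^{\circ j}$ with $c_j\ge0$. Without the norms, $\wt\Theta(\epsilon^{-2}p(r+p))$ rows suffice.
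\end{corollary}
\begin{proof}
Lemma~\ref{lem:theta} with $t=1$ gives $j^2\theta_j\le j(r+j)$. So the second claim is Lemma~\ref{lem:plain}. For the first, rescale the columns to unit length. Use $\wh G^{\circ j}$ for $j<L_*$, by Lemma~\ref{lem:plain}, and $\wt G^{\circ j}$ for $j\ge L_*$, by Lemma~\ref{lem:normalized}. Restore the norms in each term and add the terms.
\end{proof}

By Theorem~\ref{thm:lower}, both dimensions are optimal up to logarithms when $r\ge3$ and $d$ is large.

\subsection{Gaussian Kernels}

\begin{corollary}
Suppose that $\|x_i\|\le\rho$ for all $i$, where $\rho\ge1$. Let $T$ be an {\srht} with $\wt\Theta(\epsilon^{-2}n^2)$ rows, where $\poly(\log\rho)$ factors are also hidden. With probability $1-\delta$, from $TX$ and the column norms one can compute an $\epsilon$-approximation of the matrix $(e^{-\|x_i-x_k\|^2/2})_{i,k}$, with no ridge term.
\end{corollary}
\begin{proof}
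Up to a known diagonal scaling, this matrix is $\sum_jK_j/j!$ with $K_j=(X^\top X)^{\circ j}$. Applying \eqref{eq:growth} to the points $x_i/\rho$ gives
\[
K_J\preceq(J+1)^{3n}\rho^{2J}(2n)!\sum_{i<2n}K_i/i!.
\]
So for $p=\lceil C(\rho^2+n\ln(2n)+\ln(1/\epsilon))\rceil$, the terms of degree greater than $p$ add up to at most $\epsilon/3$ times the whole matrix. Apply Corollary~\ref{cor:all} with accuracy $\epsilon/3$ to the remaining terms.
\end{proof}

\begin{thebibliography}{SWYZ21}
\small
\bibitem[AC06]{ac06} N.~Ailon and B.~Chazelle. Approximate nearest neighbors and the fast Johnson--Lindenstrauss transform. STOC, 2006.
\bibitem[AKK+20]{akk20} T.~Ahle, M.~Kapralov, J.~Knudsen, R.~Pagh, A.~Velingker, D.~Woodruff and A.~Zandieh. Oblivious sketching of high-degree polynomial kernels. SODA, 2020.
\bibitem[ANW14]{anw14} H.~Avron, H.~Nguyen and D.~Woodruff. Subspace embeddings for the polynomial kernel. NIPS, 2014.
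\bibitem[Bar61]{b61} V.~Bargmann. On a Hilbert space of analytic functions and an associated integral transform. \emph{Comm. Pure Appl. Math.} 14, 1961.
\bibitem[BM26]{bm26} L.~Beretta and C.~Musco. A tight analysis of Khatri--Rao oblivious subspace embeddings. arXiv:2608.28094.
\bibitem[CDF26]{cdf26} P.~Cazeaux, M.-S.~Dupuy and R.~Figueroa Justiniano. Linear-scaling tensor train sketching. arXiv:2603.11009.
\bibitem[CEMT26]{cemt26} C.~Cama\~no, E.~Epperly, R.~Meyer and J.~Tropp. Linear algebra at exponential scale via tensor network dimension reduction. arXiv:2606.15350.
\bibitem[CW01]{cw01} A.~Carbery and J.~Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.} 8, 2001.
\bibitem[DEL92]{del92} P.~Diaconis, M.~Eaton and S.~Lauritzen. Finite de Finetti theorems in linear models and multivariate analysis. \emph{Scand. J. Statist.} 19, 1992.
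\bibitem[HP93]{hp93} U.~Haagerup and G.~Pisier. Bounded linear operators between $C^*$-algebras. \emph{Duke Math. J.} 71, 1993.
\bibitem[LNW14]{lnw14} Y.~Li, H.~Nguyen and D.~Woodruff. On sketching matrix norms and the top singular vector. SODA, 2014.
\bibitem[LS16]{ls16} E.~Lieb and J.~P.~Solovej. Proof of the Wehrl-type entropy conjecture for symmetric $SU(N)$ coherent states. \emph{Comm. Math. Phys.} 348, 2016. arXiv:1506.07633.
\bibitem[PP13]{pp13} N.~Pham and R.~Pagh. Fast and scalable polynomial kernels via explicit feature maps. KDD, 2013.
\bibitem[SWYZ21]{swyz21} Z.~Song, D.~Woodruff, Z.~Yu and L.~Zhang. Fast sketching of polynomial kernels of polynomial degree. ICML, 2021. We refer to the corrected arXiv version.
\bibitem[Tro11]{t11} J.~Tropp. Improved analysis of the subsampled randomized Hadamard transform. \emph{Adv. Adapt. Data Anal.} 3, 2011.
\bibitem[Tro15]{t15} J.~Tropp. An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.} 8, 2015.
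\bibitem[WZ20]{wz20} D.~Woodruff and A.~Zandieh. Near input sparsity time kernel embeddings via adaptive sampling. ICML, 2020.
\bibitem[WZ22]{wz22} D.~Woodruff and A.~Zandieh. Leverage score sampling for tensor product matrices in input sparsity time. ICML, 2022.
\end{thebibliography}

\end{document}
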